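\documentclass[preprint,12pt]{elsarticle}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\taubar{\overline{\tau}}
\newcommand\eps{\varepsilon}
\newcommand\E{\mathcal{E}}
\newcommand\PN{\mathcal{P}_N}

\begin{document}

\begin{frontmatter}

\title{A short proof of well-posedness for the time-periodic Jordan-Moore-Gibson-Thompson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continuous wave ultrasound leads to the Jordan-Moore-Gibson-Thompson (JMGT) equation with periodicity conditions in time. Kaltenbacher's well-posedness theory for this problem rests on a linear theorem with three levels of regularity. We give a short proof of it. The equation for $u$ is tested with time derivatives of the periodic solution $w$ of $c^2w-bw_t=u$, which produces no spatial derivative of any coefficient. No discretization in space is needed, and the highest level follows by applying the lowest one to $\Delta u$.

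Some assertions of the original theorem are false as printed, mainly for lack of compatibility conditions at the boundary. We give counterexamples and prove these assertions in amended form. We then deduce small data well-posedness with and without gradient nonlinearity. In the latter case, bounded coefficients and square integrable sources suffice.
\end{abstract}

\end{frontmatter}

\section{Introduction}
When a transducer is driven continuously, the sound field of interest is periodic in time. A model that accounts for finite amplitudes and thermal relaxation is the JMGT equation; see the survey \cite{survey}. Its two usual forms are
\begin{itemize}
\item the JMGT-Westervelt equation
\begin{equation}\label{JW}
\tau u_{ttt}+u_{tt}-c^2\Delta u-b\Delta u_t+\eta(u^2)_{tt}+f=0,
\end{equation}
\item the JMGT-Kuznetsov equation
\begin{equation}\label{JK}
\tau u_{ttt}+u_{tt}-c^2\Delta u-b\Delta u_t+\bigl(\tilde\eta u_t^2+|\nabla u|^2\bigr)_t+f=0.
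\end{equation}
\end{itemize}
We pose them on $(0,T)\times\Omega$, where $\Omega\subset\mathbb R^d$, $d\le3$, is a bounded Lipschitz domain. The coefficients $b,c,\eta,\tilde\eta$ depend on $x$, and $\tau\in[0,\taubar]$ with $0<\taubar\le1$. Both equations are treated by means of the linear equation
\begin{equation}\label{lin}
\tau u_{ttt}+\alpha(t,x)u_{tt}-c^2\Delta u-b\Delta u_t+r=0.
\end{equation}
The periodicity and boundary conditions are
\begin{gather}
u(T)=u(0),\quad u_t(T)=u_t(0),\quad \tau u_{tt}(T)=\tau u_{tt}(0),\label{per}\\
\partial_\nu u+\beta u_t+\gamma u=0\ \text{ on }\Gamma_a\cup\Gamma_i\cup\Gamma_N,\qquad u=0\ \text{ on }\Gamma_D.\label{bc}
\end{gather}
The absorbing, impedance, Neumann and Dirichlet parts $\Gamma_a,\Gamma_i,\Gamma_N,\Gamma_D$ partition $\partial\Omega$. We have $\beta=0$ outside $\Gamma_a$ and $\gamma=0$ outside $\Gamma:=\Gamma_a\cup\Gamma_i$. Throughout we make the standing assumptions of \cite{K}:
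\begin{equation}\label{standing}
\begin{aligned}
&\operatorname{meas}(\Gamma_i\cup\Gamma_D)>0,\qquad 0\le\gamma\in L^\infty(\partial\Omega),\qquad \frac{b}{c^2}-\frac{\taubar}{\alpha}\ge\delta>0,\\
&b,\ c,\ \alpha,\ \beta|_{\Gamma_a},\ \gamma|_{\Gamma_i}\ \text{lie between two positive constants},\qquad \alpha(T)=\alpha(0).
\end{aligned}
\end{equation}

The main theorem of Kaltenbacher \cite[Theorem 2.1]{K} concerns \eqref{lin}--\eqref{bc} on a low, a medium and a high level of regularity. Its proof uses a Galerkin basis made, for each frequency, of eigenfunctions of a Laplacian that is in general not selfadjoint. Three variational formulations are then tested with $\taubar u_{tt}+\sigma u_t+\rho u$ for suitably balanced $\sigma,\rho$. We know of no other proof in this generality. The account in \cite{survey} uses the same type of multiplier for the Dirichlet problem. For $\tau=0$ we refer to \cite{CelikKyed,K21,RK}, and for abstract third order equations with constant coefficients to \cite{PobletePozo}.

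Our proof starts from the observation that the spatial part of \eqref{lin} is $-B\Delta u$, where $B=b\partial_t+c^2$ is invertible on periodic functions at each $x$. If $B^*w=u$, then testing $-B\Delta u$ with $\partial_t^mw$ is the same as testing $-\Delta u$ with $\partial_t^mu$. All other terms are integrated by parts in time only, and the damping coefficient $\alpha b-\tau c^2$ appears without any choice of parameters.

Several ingredients are known. The variable $Bu$ is central in \cite{KLM,MMT}, and the related reduction to a wave equation with memory is studied in \cite{BucciPandolfi,DellOroPata}. Truncation in time alone and division by $c^2+\imath\omega b$ occur in the multiharmonic method \cite{K21,RK}. The paper \cite{RK} also covers bounded $b,c,\eta$ and $L^2$ sources for $\tau=0$ on $C^{1,1}$ domains. From \cite{K} we take the medium level multipliers $\Delta u_t$, $\Delta u_{tt}$, the splitting of the source, the use of Stampacchia's bound, and the treatment of the nonlinearity as a source.

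Our aims are to
\begin{itemize}
\item prove the linear theorem from one variational formulation, without eigenfunctions, balancing parameters or a high order energy identity;
\item identify and amend those of its assertions that fail as printed;
\item recover the nonlinear results \cite[Theorems 2.3, 2.5]{K}, amended accordingly.
\end{itemize}
Section~\ref{sec:main} states the results and compares them with \cite{K}. Sections~\ref{sec:lin} and \ref{sec:nonlin} contain the linear and the nonlinear proofs.

\subsection*{Notation and some useful facts}
\paragraph{Function spaces}
$L^p(X)$ and $H^k(X)$ are Bochner spaces of $T$-periodic functions, so that \eqref{per} is built in. We omit $\Omega$ from the notation. Let $H^{k+2}_\Delta=\{\phi\in H^1:\Delta\phi\in H^k\}$ for $k=0,1$, and
\[
V=\{\phi\in H^1:\phi=0\text{ on }\Gamma_D\},\qquad a(v,\phi)=\int_\Omega\nabla v\cdot\nabla\phi\,dx+\int_\Gamma\gamma v\phi\,dS .
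\]
By the Poincar\'e-Friedrichs inequality, $a$ is an equivalent inner product on $V$. We write $(\cdot,\cdot)$ for the space-time pairing, and $\|\cdot\|$, $\|\cdot\|_V$, $\|\cdot\|_*$, $\|\cdot\|_\Sigma$ for the norms of $L^2(L^2)$, $L^2(V)$, $L^2(V^*)$, $L^2(L^2(\Sigma))$. The operator $-\Delta$ with the conditions \eqref{bc} is
\[
(Av,\phi)=\int_0^T\Bigl(a(v,\phi)+\int_{\Gamma_a}\beta v_t\phi\,dS\Bigr)dt,\qquad D=\{v\in L^2(V):Av\in L^2(L^2)\}.
\]
Thus $D$ consists of those $v\in L^2(H^2_\Delta)$ that satisfy \eqref{bc} weakly, and $A=-\Delta$ on $D$. For $v\in H^1(V)$, periodicity gives
\begin{equation}\label{green}
(Av,v)=\|v\|_V^2,\qquad (Av,v_t)=\|\sqrt\beta\,v_t\|_{\Gamma_a}^2 .
\end{equation}
By truncating Fourier series in time we obtain $\|v\|_V\le\|Av\|_*$ for all $v\in D$.

We fix exponents with $\frac1q+\frac1{q^*}=1$ and $\frac1p+\frac1{\hat p}=\frac12$ such that $H^1\subset L^{2q}\cap L^p$. This means that $\min\{q^*,\hat p/2\}$ is $\ge1$, $>1$, $\ge\frac32$ for $d=1,2,3$, respectively.

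\paragraph{Constants}
Constants $C$, and those hidden in $\lesssim$, are independent of $\tau$, $\taubar$ and the source. Unless stated otherwise, they depend on $b,c,\alpha$ only through the bounds in \eqref{standing}. Smallness thresholds $\eps$ are independent of $\tau$ but may depend on $\taubar$.

\paragraph{Inequalities}
We use the embeddings $H^1\subset L^6$ and $H^1\to L^4(\partial\Omega)$, the trace inequality $\|v\|_{\partial\Omega}^2\lesssim\|v\|\,\|v\|_V$, and three standard elliptic estimates. Let $v\in V$ satisfy $a(v,\phi)=\int_\Omega g\phi\,dx+\int_{\partial\Omega}h\phi\,dS$ for all $\phi\in V$. Then
\begin{align}
\|v\|_{L^\infty}&\lesssim\|g\|_{L^2}+\|h\|_{L^4(\partial\Omega)},\label{ell1}\\
\|v\|_{H^{3/2}}&\lesssim\|g\|_{L^2}+\|h\|_{L^2(\partial\Omega)}&&\text{if }\Gamma_D=\emptyset,\label{ell2}\\
\|v\|_{H^{k+2}}&\lesssim\|g\|_{H^k},\quad k=0,1,&&\text{if $h=0$ and \eqref{smooth} holds},\label{ell3}
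\end{align}
where the last condition reads
\begin{equation}\label{smooth}
\Omega\text{ is }C^{2,1},\text{ and either }\partial\Omega=\Gamma_D,\text{ or }\partial\Omega=\Gamma_i\text{ with }\gamma\in H^{3/2}(\partial\Omega).
\end{equation}
For \eqref{ell2} see \cite{JerisonKenig,GesztesyMitrea}. For \eqref{ell3} see \cite[Chapter 2]{Grisvard}; in the impedance case one uses the Neumann datum $-\gamma v$, since $\gamma$ multiplies $H^{1/2}(\partial\Omega)$ and $H^{3/2}(\partial\Omega)$.

Estimate \eqref{ell1} is Stampacchia's \cite{Stampacchia}, and his argument applies to any $\Gamma_D$. Normalize the right hand side to $1$, and let $\psi(k)=|\{v>k\}|^{1/6}+|\partial\Omega\cap\{v>k\}|^{1/4}$. Testing with $(v-k)^+$ gives $(l-k)\psi(l)\le C\psi(k)^2$ for $l>k\ge0$. For $L>4C\psi(0)$, induction yields $\psi(L-2^{-n}L)\le2^{-n}\psi(0)$. Hence $v\le L$, and $-v$ is treated likewise.

\section{Main results}\label{sec:main}
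The energies are those of \cite{K}, except for the factor $\taubar^{1/2}$ in the last term of $\E_{me}$:
\begin{align*}
\E_{lo}(u)&=\taubar\tau^2\|u_{ttt}\|_*^2+\taubar\|u_{tt}\|^2+\|u\|_{H^1(H^1)}^2+\taubar\|u_{tt}\|_{\Gamma_a}^2+\|\sqrt\gamma u\|_{H^1(L^2(\Gamma))}^2,\\[1ex]
\E_{me}(u)&=\taubar\tau^2\|u_{ttt}\|^2+\taubar\|u_{tt}\|_{L^2(H^1)}^2+\|\Delta u\|_{H^1(L^2)}^2+\taubar\tau\|u_{ttt}\|_{\Gamma_a}^2\\
&\qquad+\|\sqrt\gamma u\|_{H^1(L^2(\Gamma))}^2+\|\sqrt\gamma u_{tt}\|_{\Gamma_a}^2+\taubar^{1/2}\|\sqrt\gamma u_{tt}\|_{\Gamma_i}^2,\\[1ex]
\E_{hi}(u)&=\taubar\tau^2\|u_{ttt}\|_*^2+\taubar\|\Delta u_{tt}\|^2+\|\nabla\Delta u\|_{H^1(L^2)}^2+\taubar\|\Delta u_{tt}\|_{\Gamma_a}^2+\|\gamma\Delta u\|_{H^1(L^2(\Gamma))}^2 .
\end{align*}
Put $\bar\E_{me}=\E_{lo}+\E_{me}$ and $\bar\E_{hi}=\bar\E_{me}+\E_{hi}$. The solution spaces are
\begin{align*}
U_{lo}&=\{u\in H^2(L^2)\cap H^1(V):\tau u\in H^3(V^*)\},\\
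U_{me}&=\{u\in H^2(V)\cap H^1(H^2_\Delta\cap L^\infty):\tau u\in H^3(L^2)\},\\
U_{hi}&=\{u\in H^2(H^2_\Delta)\cap H^1(H^3_\Delta):\tau u\in H^3(V)\}.
\end{align*}
The conditions on the coefficients for the three levels are
\begin{gather}
\|\alpha_t\|_{L^\infty(L^{q^*})},\ \|\nabla h\|_{L^2},\ \|\Delta h\|_{L^{\hat p}}\le\eps_{lo},\quad \partial_\nu h=0\text{ on }\partial\Omega\qquad(h=b,\,c^2),\label{lo}\\
\|\nabla\alpha\|_{L^\infty(L^{\hat p})}\le\eps_{me},\label{me}\\
\|\nabla b\|_{L^\infty},\ \|\nabla c^2\|_{L^\infty}\le\eps_{hi},\quad \alpha D\subseteq D,\quad \|\Delta(\alpha v)-\alpha\Delta v\|\le\eps_{hi}\|\Delta v\|\quad(v\in D).\label{hi}
\end{gather}

\begin{theorem}\label{thm:lin}
There are $\eps_{lo},\eps_{me},\eps_{hi},C>0$ such that the following holds for all $\tau\in[0,\taubar]$ and all coefficients satisfying \eqref{standing} and \eqref{lo}.
\begin{enumerate}
\item[(i)] For $r\in L^2(L^2)$, problem \eqref{lin}--\eqref{bc} has exactly one solution $u\in U_{lo}$, and
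\begin{equation}\label{est_lo}
\E_{lo}(u)\le C\bigl(\taubar\|r\|^2+\|r\|_*^2\bigr).
\end{equation}
\item[(ii)] Assume \eqref{me}, and let $r=r^\nabla+r^t$ with $r^\nabla\in H^1(L^2)$ and $r^t\in L^2(V)$. Set $R=\|r^t\|_{\Gamma_a}^2$ if $\Gamma_a=\emptyset$ or if $\alpha_t$ is bounded (in the second case $C$ may depend on the bound). Otherwise set $R=\|r^t\|_{\Gamma_a}^2+\|r\|^2$. If $\tau>0$ or $R=0$, then $u\in U_{me}$ and, with $0/0:=0$,
\begin{equation}\label{est_me}
\bar\E_{me}(u)\le C\Bigl(\taubar^2\|r^\nabla_t\|^2+\taubar\|\nabla r^t\|^2+\taubar\|r^t\|_\Gamma^2+\|r\|^2+\frac{\taubar R}{\tau}\Bigr).
\end{equation}
If also $\Gamma_D=\emptyset$, then $u\in H^1(H^{3/2})$.
\item[(iii)] Assume \eqref{hi}, and let $r\in D$. Then $u\in U_{hi}$ and
\begin{equation}\label{est_hi}
\bar\E_{hi}(u)\le\E_{me}(u)+C\bigl(\taubar\|\Delta r\|^2+\|\Delta r\|_*^2\bigr).
\end{equation}
If also \eqref{smooth} holds, then $u\in H^1(H^3)$.
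\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the original statement]\label{rem:compare}
We read \cite[Theorem 2.1]{K} with the conventions of its proof: $r^\nabla$ is periodic, dual norms refer to the test space $V$, and third time derivatives carry a factor $\tau$. The case $\partial\Omega=\Gamma_N$ is mentioned there, but \eqref{standing} excludes it, and constants would violate uniqueness.

Part (i) is then the original assertion. For fixed $\taubar$, part (ii) contains the original assertion when $R=0$, in particular when $\Gamma_a=\emptyset$. In all other cases it gives that assertion for each $\tau>0$, with a constant depending on $\tau$. We have made three changes, and Remark~\ref{rem:counter} shows that the theorem becomes false if any one of them is dropped.
\begin{enumerate}
\item[(a)] The term $\taubar R/\tau$ in \eqref{est_me} is new.
\item[(b)] In (iii), \cite{K} allows every $r\in L^2(H^2_\Delta)$ and does not require $\alpha D\subseteq D$.
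\item[(c)] The factor $\taubar^{1/2}$ in $\E_{me}$ is new. It matters only for the independence of $C$ from $\taubar$.
\end{enumerate}

We do not claim that two details of these changes are necessary. The first is the summand $\|r\|^2$ in $R$ for unbounded $\alpha_t$; the proof in \cite{K} uses boundedness of $\alpha_t$. The second is the last inequality in \eqref{hi}, which replaces smallness of $\Delta\alpha$ in $L^\infty(L^2)$ and of $\nabla\alpha$ in $L^\infty(L^{\hat p})$. Since $\Delta(\alpha v)-\alpha\Delta v=v\Delta\alpha+2\nabla\alpha\cdot\nabla v$, it follows from that smallness whenever $\|v\|_{L^2(L^\infty)}+\|\nabla v\|_{L^2(L^p)}\lesssim\|\Delta v\|$ on $D$, for example under \eqref{smooth}. The proof in \cite{K} also needs control of these two norms for $v=u_{tt}$. For constant $\alpha$ neither detail is a restriction.
\end{remark}

We turn to the nonlinear equations, for which $\alpha=1$ in \eqref{standing}. As in the contraction argument of \cite{K}, uniqueness refers to small solutions.

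\begin{theorem}\label{thm:W}
Let $\eta\in L^\infty$. There are $\eps_{JW},C>0$ such that for $\tau\in[0,\taubar]$ and $\|f\|\le\eps_{JW}$, problem \eqref{JW}, \eqref{per}, \eqref{bc} has a unique small solution $u$. If $f\in H^1(L^2)$, then $u\in U_{me}$ and
\[
\bar\E_{me}(u)\le C\bigl(\taubar^2\|f_t\|^2+\|f\|^2\bigr).
\]
If $\Gamma_D=\emptyset$, $\eta\in W^{1,6}$, and $\tau>0$ or $\Gamma_a=\emptyset$, then $f\in H^1(L^2)+L^2(V)$ suffices for $u\in U_{me}$. In both cases $u\in H^1(H^{3/2})$ if $\Gamma_D=\emptyset$.
\end{theorem}

No derivatives of $b$ or $c$ are assumed here. The exclusion of $\tau=0$, $\Gamma_a\ne\emptyset$ for general $f$ is needed already for $\eta=0$, by Remark~\ref{rem:counter}(a).

\begin{theorem}\label{thm:K}
Let $\tilde\eta\in W^{1,6}$ and assume \eqref{smooth}, \eqref{lo}, \eqref{hi}. There are $\eps_{JK},C>0$ such that for $\tau\in[0,\taubar]$ and $f\in D\cap H^1(L^2)$ with $\|f\|_V\le\eps_{JK}$, problem \eqref{JK}, \eqref{per}, \eqref{bc} has a unique small solution $u\in U_{hi}\cap H^1(H^3)$, and
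\begin{equation}\label{est_K}
\bar\E_{hi}(u)\le C\bigl(\taubar^2\|f_t\|^2+\taubar\|\Delta f\|^2+\|\Delta f\|_*^2\bigr).
\end{equation}
\end{theorem}

In \cite[Theorem 2.5]{K}, the condition $f\in H^1(L^2)$ appears only through the right hand side of the estimate, and $f\in D$ is not required. The latter cannot be omitted, by Remark~\ref{rem:counter}(b).

\section{Linear well-posedness; proof of Theorem~\ref{thm:lin}}\label{sec:lin}

\subsubsection*{Variational formulation}
The periodic inverse $K$ of $B=b\partial_t+c^2$ is given by
\begin{equation}\label{defK}
(Kg)(t)=\int_0^T\frac{e^{-sc^2/b}}{b(1-e^{-Tc^2/b})}\,g(t-s)\,ds,\qquad \partial_tKg=\frac{g-c^2Kg}{b}.
\end{equation}
Replacing $t-s$ by $t+s$ gives the adjoint $K^*$, which inverts $B^*=c^2-b\partial_t$. Hence
\begin{equation}\label{mapK}
K,\,K^*:H^j(X)\to H^{j+1}(X)\quad\text{are bounded}
\end{equation}
for every Lebesgue space $X$ on $\Omega$. Under \eqref{lo} this also holds for $X=H^1$ and $X=V$. Indeed, for $h\in\{b,c^2\}$ and smooth $\phi$, Green's formula gives
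\[
\int_\Omega\phi^2|\nabla h|^2\,dx=-\int_\Omega h\,(\phi^2\Delta h+2\phi\nabla h\cdot\nabla\phi)\,dx,\qquad\text{so}\quad\|\phi\nabla h\|_{L^2}\lesssim\|\phi\|_{H^1}.
\]
Thus smooth functions of $(b,c^2)$ are bounded multipliers on $H^1$, $V$ and $V^*$.

By a solution of \eqref{lin}--\eqref{bc} we mean a function $u\in H^2(L^2)\cap H^1(V)$ with
\begin{equation}\label{ve}
Au+K(\tau u_{ttt}+\alpha u_{tt}+r)=0 .
\end{equation}
Since $Ku_{ttt}=\partial_tKu_{tt}\in L^2(L^2)$, a solution lies in $D$, and applying $B$ gives \eqref{lin}. Under \eqref{lo}, equation \eqref{ve} is equivalent to the usual weak form with values in $V^*$. This is because $B$ acts on each Fourier coefficient as the invertible multiplier $c^2+\imath\omega b$.

\subsubsection*{Galerkin approximation}
We discretize in time only. Let $\PN(X)$ be the space of $T$-periodic trigonometric polynomials of degree at most $N$ with coefficients in $X$. The Fourier projection $\Pi$ onto it commutes with $A$, $K$ and $\partial_t$. We seek $u\in\PN(V)$ with
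\begin{equation}\label{gal}
Au+K\Pi(\tau u_{ttt}+\alpha u_{tt}+r)=0,\quad\text{that is,}\quad \tau u_{ttt}+\Pi(\alpha u_{tt}+r)+BAu=0 .
\end{equation}
By \eqref{green} and the Lax-Milgram lemma, $A:\PN(V)\to\PN(V^*)$ is an isomorphism. The map $u\mapsto K\Pi(\tau u_{ttt}+\alpha u_{tt})$ is bounded on $\PN(L^2)$, so by Rellich's theorem it is a compact perturbation. Estimate \eqref{basic} below gives injectivity. By the Fredholm alternative, \eqref{gal} is therefore uniquely solvable.

\subsubsection*{Energy estimates}
Let $u$ solve \eqref{gal}. It is smooth in time, and all its time derivatives lie in $D$. No constant below depends on $N$.

\paragraph{Low level}
Put $w=K^*u$. Denoting time derivatives by primes or superscripts, we have $u=c^2w-bw'$. Testing the first form of \eqref{gal} with $u^{(m)}$ gives
\[
(Au,u^{(m)})+(\tau u'''+\alpha u''+r,\,w^{(m)})=0 .
\]
In the first term use \eqref{green}. In the second, insert $u=c^2w-bw'$ and integrate by parts in time. For $m=2j+1$ and $m=2j$, where $j\in\{0,1\}$, the result is
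\begin{align}
\|\sqrt{\alpha b-\tau c^2}\,w^{(j+2)}\|^2+\|\sqrt\beta\,u^{(j+1)}\|_{\Gamma_a}^2&=(-1)^{j+1}F_{2j+1},\label{odd}\\
\|u^{(j)}\|_V^2-\tau\|\sqrt b\,w^{(j+2)}\|^2-\|\sqrt\alpha\,c\,w^{(j+1)}\|^2&=(-1)^{j+1}F_{2j}.\label{even}
\end{align}
Here $F_m=(r,w^{(m)})+(\alpha_t,P_m)$, with
\begin{align*}
P_0&=bww''-\tfrac12b(w')^2-c^2ww',& P_2&=\tfrac12b(w'')^2,\\
P_1&=bw'w''-\tfrac12c^2(w')^2,& P_3&=-\tfrac12c^2(w'')^2 .
\end{align*}
Let $S=\|u\|_{H^1(V)}$ and $\rho=\sum_{m\le2}|(r,w^{(m)})|$. H\"older's inequality and \eqref{mapK} give
\[
|(\alpha_t,P_m)|\lesssim\eps_{lo}\|w\|_{H^2(L^{2q})}^2\lesssim\eps_{lo}S^2 .
\]
Since $\alpha b-\tau c^2\gtrsim1$ by \eqref{standing}, the two cases of \eqref{odd} yield
\[
\|w''\|^2\lesssim\rho+\eps_{lo}S^2,\qquad \|w'''\|^2+\|u_{tt}\|_{\Gamma_a}^2\lesssim\|r\|^2+\eps_{lo}S^2 .
\]
Insert these into \eqref{even}. As $w'$ has mean zero, $\|w'\|\lesssim\|w''\|$. For small $\eps_{lo}$ we obtain
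\begin{equation}\label{S}
S^2\lesssim\tau\|r\|^2+\rho .
\end{equation}
Now $\rho\lesssim\|r\|S$, so $S\lesssim\|r\|$. With $u_{tt}=c^2w''-bw'''$ and \eqref{gal} this proves
\begin{equation}\label{basic}
\|u_{tt}\|+\|u_{tt}\|_{\Gamma_a}+\|u\|_{H^1(V)}+\|Au\|\lesssim\|r\| .
\end{equation}
By \eqref{mapK} with $X=V$ we also have $\rho\lesssim\|r\|_*S$, and then \eqref{S} gives $S^2\lesssim\tau\|r\|^2+\|r\|_*^2$. Finally $\|bAu_t\|_*\lesssim\|u_t\|_V+\|u_{tt}\|_{\Gamma_a}$, so the equation gives $\tau\|u_{ttt}\|_*\lesssim\|r\|$. This proves \eqref{est_lo}.

\paragraph{Medium level}
Write $v=u_{tt}$. Testing the second form of \eqref{gal} with $Au_t$ and with $Av$, and using \eqref{green}, gives
\begin{align}
\|\sqrt b\,Au_t\|^2&=\tau\|v\|_V^2-(\alpha v+r,Au_t),\label{m1}\\
\tau\|\sqrt\beta\,v_t\|_{\Gamma_a}^2+(\alpha v+r,Av)&=\|cAu_t\|^2 .\label{m2}
\end{align}
Let $\mu=\sup c^2/b$. By \eqref{m1} and \eqref{basic},
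\[
\|cAu_t\|^2\le\tau\mu\|v\|_V^2+C\|r\|\,\|Au_t\| .
\]
By the definition of $A$, condition \eqref{me}, and one integration by parts in time,
\[
(\alpha v+r,Av)\ge(\inf\alpha-C\eps_{me})\|v\|_V^2-\|r^t\|_V\|v\|_V-\|r^\nabla_t\|\,\|Au_t\|-|J|,
\]
where $J=\int_0^T\!\int_{\Gamma_a}\beta(\alpha v+r^t)v_t\,dS\,dt$. Young's inequality and \eqref{basic} give
\[
|J|\le\tfrac\tau2\|\sqrt\beta\,v_t\|_{\Gamma_a}^2+C\bigl(\|r\|^2+R/\tau\bigr);
\]
if $\alpha_t$ is bounded, one first replaces $\alpha vv_t$ by $-\frac12\alpha_tv^2$ in the integral.

Next, $\inf\alpha-\tau\mu\gtrsim1$. For constant $\alpha$ this follows directly from \eqref{standing}. In general it follows because $b$ and $c^2$ have oscillation $O(\eps_{lo})$: apply \eqref{ell1}, with $\Gamma_i=\partial\Omega$ and $\gamma=1$, to their deviations from their means. For small $\eps_{lo},\eps_{me}$, identity \eqref{m2} therefore yields
\[
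Y:=\|v\|_V^2+\tau\|v_t\|_{\Gamma_a}^2\lesssim\bigl(\|r\|+\|r^\nabla_t\|\bigr)\|Au_t\|+\|r^t\|_V^2+\|r\|^2+R/\tau .
\]
For any $\theta\in[\tau,1]$, \eqref{m1} gives $\|Au_t\|^2\lesssim\theta Y+\|r\|^2$. Hence, by Young's inequality,
\begin{equation}\label{medium}
\theta Y+\|Au_t\|^2\lesssim\theta^2\|r^\nabla_t\|^2+\theta\|r^t\|_V^2+\|r\|^2+\theta R/\tau .
\end{equation}
Take $\theta=\taubar$. The remaining terms of $\bar\E_{me}$ are controlled by \eqref{basic} and by
\[
\tau\|u_{ttt}\|\lesssim\|r\|+\|Au_t\|,\qquad \taubar^{1/2}\|v\|_{\Gamma_i}^2\lesssim\|v\|^2+\taubar\|v\|_V^2 .
\]
This proves \eqref{est_me}.

\paragraph{High level}
Put $z=Au$. By \eqref{hi} and $r\in D$,
\begin{equation}\label{Bz}
Bz=-\tau u_{ttt}-\Pi(\alpha u_{tt}+r)\in D,
\end{equation}
so $z\in\PN(V)$ by \eqref{mapK}. For $h\in\{b,c^2\}$ and $y\in\PN(V)$, the condition $\partial_\nu h=0$ gives $A(hy)=hAy-y\Delta h-2\nabla h\cdot\nabla y$ in $\PN(V^*)$. Applying $A$ to \eqref{Bz} thus shows that $z$ itself solves \eqref{gal}, with source $Ar+e$, where
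\[
e=A(\alpha u_{tt})-\alpha Au_{tt}-z_t\Delta b-2\nabla b\cdot\nabla z_t-z\Delta c^2-2\nabla c^2\cdot\nabla z .
\]
By \eqref{lo} and \eqref{hi}, $\|e\|^2\lesssim(\eps_{lo}^2+\eps_{hi}^2/\taubar)\,\E_{lo}(z)$. We apply \eqref{est_lo} to $z$ and absorb $e$ by taking $\eps_{lo},\eps_{hi}$ small. This gives
\[
\E_{lo}(z)\lesssim\taubar\|\Delta r\|^2+\|\Delta r\|_*^2 .
\]
Since $\E_{hi}(u)\lesssim\E_{lo}(u)+\E_{lo}(z)$ and $\E_{lo}(u)\lesssim\|r\|^2\lesssim\|\Delta r\|_*^2$, estimate \eqref{est_hi} follows. Moreover $\tau\|u_{ttt}\|_V\le\tau\|z_{ttt}\|_*$, so $u$ is bounded in $U_{hi}$.

\subsubsection*{Full norm estimates}
At each time, $u$ solves the elliptic problem in \eqref{ell1}--\eqref{ell3} with $g=Au$ and $h=-\beta u_t$. The same is true for $u_t$ with the differentiated data. Hence
\[
\|u\|_{H^1(L^\infty)}\lesssim\|Au\|_{H^1(L^2)}+\|u\|_{H^2(V)} .
\]
The same bound holds for $\|u\|_{H^1(H^{3/2})}$ if $\Gamma_D=\emptyset$. Under \eqref{smooth}, $\|u\|_{H^1(H^3)}\lesssim\|Au\|_{H^1(H^1)}$.

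\subsubsection*{Weak limits}
By \eqref{basic}, a subsequence of the solutions of \eqref{gal} converges weakly in $H^2(L^2)\cap H^1(V)$ as $N\to\infty$. Testing with a fixed trigonometric polynomial shows that the limit solves \eqref{ve}. All bounds in terms of $r$ carry over by weak lower semicontinuity.

\subsubsection*{Uniqueness}
If $u$ solves \eqref{ve} with $r=0$, then $\Pi u$ solves \eqref{gal} with source $\alpha(u-\Pi u)_{tt}$. This source tends to zero in $L^2(L^2)$, so $u=0$ by \eqref{basic}. The proof of Theorem~\ref{thm:lin} is complete.\qed

\begin{remark}\label{rem:rough}
For $\alpha=1$, no derivative of $b$ or $c$ was used for the unique solvability of \eqref{ve}, for \eqref{basic}, for \eqref{medium}, or for part (ii). These hold under \eqref{standing} alone.
\end{remark}

\begin{remark}[Counterexamples]\label{rem:counter}
Let $\Omega=(0,1)$, $b=c=1$, $\taubar\le\frac12$, $\alpha=\alpha(x)\ge1$, $\beta|_{\Gamma_a}=1$ and $\gamma|_\Gamma=1$. Take $r=-g(x)\cos\omega t$ with $g$ smooth and $\omega\in\frac{2\pi}T\mathbb N$, $\omega\to\infty$. These sources are bounded in every $L^2(H^k)$. We have $u_{tt}=\Re(v_\omega e^{\imath\omega t})$, where $y_\omega:=(\alpha+\imath\tau\omega)v_\omega-g$ satisfies
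\begin{equation}\label{mode}
\int_\Omega y_\omega\phi\,dx=\frac{1+\imath\omega}{\omega^2}\Bigl(a(v_\omega,\phi)+\imath\omega\int_{\Gamma_a}v_\omega\phi\,dS\Bigr),\qquad\phi\in V .
\end{equation}
By the closed graph theorem, unboundedness of these solutions in a space also disproves the corresponding regularity assertion.

(a) Let $\tau=0$, $\alpha=g=1$, $\Gamma_a=\{0\}$ and $\Gamma_i=\{1\}$. The original part (ii), with $r^t=r$, would bound $v_\omega$ in $H^1$. By \eqref{mode}, a weak limit $v$ would satisfy $\int_\Omega(v-1)\phi\,dx=-v(0)\phi(0)$ for all $\phi\in H^1$. This forces both $v\equiv1$ and $v(0)=0$. A bound uniform in $\tau>0$ is also impossible, since it would survive the limit $\tau\to0$ in \eqref{mode}.

(b) Let $\Gamma_a=\emptyset$ and suppose that $u$ stays bounded in $U_{hi}$. Then $y_\omega=-(1+\imath\omega)\omega^{-2}\Delta v_\omega$ is bounded in $H^1$ and tends to zero in $L^2$, so its boundary values tend to zero. Hence $g=0$ on $\Gamma_D$, whatever the value of $\tau$. If $\tau=0$, then also $v_\omega\rightharpoonup g/\alpha$ in $H^2$, so $g/\alpha$ must satisfy \eqref{bc}. This fails for $\partial\Omega=\Gamma_i$, $g=1+x-x^2$ and $\alpha=1+\eps x$ with any $\eps>0$, although $r\in D$.

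For Theorem~\ref{thm:K}, let $\Omega$ be the unit disc with $\partial\Omega=\Gamma_D$, and let $f$ be a small multiple of $\Re(x_1+\imath x_2)^n$. The stationary solution of $\Delta u=f$ solves \eqref{JK}. The estimate in \cite[Theorem 2.5]{K} would give $\|\nabla f\|\lesssim\|f\|$ uniformly in $n$, which is false.

(c) Let again $\Omega=(0,1)$, with $\tau=0$, $\alpha=1$ and $\partial\Omega=\Gamma_i$. Then $v_\omega\rightharpoonup g$ in $H^1$ by \eqref{medium} and \eqref{mode}. In particular $u_{ttt}$ is unbounded in $L^2(V^*)$ for $g\neq0$, which explains the factor $\tau$ in the solution spaces. Suppose \eqref{est_me} held without the weight $\taubar^{1/2}$. Taking $r^\nabla=r$, letting $\taubar\to0$ and then $\omega\to\infty$, we would obtain $|g(0)|\lesssim\|g\|_{L^2}$ for all smooth $g$, which is false.
\end{remark}

\section{Nonlinear well-posedness; proof of Theorems~\ref{thm:W}, \ref{thm:K}}\label{sec:nonlin}
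Let $\alpha=1$ and let $G:r\mapsto u$ be the solution operator of \eqref{ve}. It commutes with $\Pi$ and $\partial_t$, so it suffices to prove linear estimates for trigonometric polynomials. Bounds that are uniform in time come from the classical inequality $\sup|E|\lesssim\int_0^T(|E|+|E'|)\,dt$. We use the contraction principle in the following standard form.

\begin{lemma}\label{lem:fix}
Let $X$ be a Banach space and $Q:X\times X\to X$ bilinear with $\|Q(x,y)\|_X\le M\|x\|_X\|y\|_X$. If $8M\|x_0\|_X\le1$, then $x=x_0+Q(x,x)$ has exactly one solution with $4M\|x\|_X\le1$, and $\|x\|_X\le2\|x_0\|_X$. If $|\cdot|:X\to[0,\infty]$ is a lower semicontinuous seminorm with
\[
|Q(y,y)|\le M\|y\|_X|y|+M'\|y\|_X^2\quad\text{for all }y\in X,
\]
then $|x|\le2|x_0|+8M'\|x_0\|_X^2$.
\end{lemma}
\begin{proof}
The map $x\mapsto x_0+Q(x,x)$ sends the ball $4M\|x\|_X\le1$ into itself with Lipschitz constant $\frac12$. Its iterates starting at $x_0$ satisfy $\|x_n\|_X\le2\|x_0\|_X$ and $|x_{n+1}|\le|x_0|+\frac14|x_n|+4M'\|x_0\|_X^2$. Induction and lower semicontinuity finish the proof.
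\end{proof}
The seminorms used below are lower semicontinuous by weak or weak* compactness.

\subsubsection*{The JMGT-Westervelt case}
Let $u=Gr$. Then $g:=\partial_t(\tau u_{tt}+bAu)=-u_{tt}-c^2Au-r$ satisfies $\|g\|\lesssim\|r\|$ by \eqref{basic}. Multiplying by $u_{tt}/b$ and integrating over $\Omega$ gives
\[
\frac12\frac d{dt}\Bigl(\int_\Omega\frac\tau bu_{tt}^2\,dx+a(u_t,u_t)\Bigr)=\int_\Omega\frac gb\,u_{tt}\,dx-\int_{\Gamma_a}\beta u_{tt}^2\,dS .
\]
By \eqref{basic}, the bracket is therefore bounded by $C\|r\|^2$ at every time. Also $\tau u_{tt}+bAu$ is bounded by $C\|r\|$ in $H^1(L^2)\subset L^\infty(L^2)$. Together with \eqref{ell1} this yields
\begin{equation}\label{sup}
\|u_t\|_{L^\infty(V)}+\|Au\|_{L^\infty(L^2)}+\|u\|_{L^\infty(L^\infty)}\lesssim\|r\| .
\end{equation}

The function $u=Gr$ solves \eqref{JW} precisely when $r=f+Q(r,r)$, where $Q(r,s)=\eta\,(Gr\,Gs)_{tt}$. By the product rule, \eqref{basic}, \eqref{sup} and $V\subset L^4$, the map $Q$ is bounded on $X=L^2(L^2)$. Lemma~\ref{lem:fix} gives a solution with $\|r\|\le2\|f\|$. It is unique among solutions for which $\|\eta(u^2)_{tt}\|$ is small, in particular among those that are small in $U_{me}$.

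Since $\partial_tQ(r,r)=2Q(r,r_t)$, the lemma with $|r|=\|r_t\|$ and $M'=0$ gives $\|r_t\|\le2\|f_t\|$. Theorem~\ref{thm:lin}(ii) with $r^\nabla=r$, and Remark~\ref{rem:rough}, now prove the assertions for $f\in H^1(L^2)$.

For the remaining assertion take
\[
|r|^2=\inf\bigl\{\|r^\nabla\|_{H^1(L^2)}^2+\|r^t\|_V^2+\tau^{-1}\|r^t\|_{\Gamma_a}^2:\ r=r^\nabla+r^t\bigr\},
\]
without the last term if $\Gamma_a=\emptyset$. By \eqref{medium} with $\theta=1$ and \eqref{ell1}, we have $\|u_{tt}\|_V+\|u_t\|_{L^2(L^\infty)}\lesssim|r|$. By \eqref{sup} and \eqref{ell2}, we have $\|\nabla u\|_{L^\infty(L^3)}\lesssim\|r\|$. Since $\eta\in W^{1,6}$ multiplies $H^1$, the function $Q(r,r)=2\eta(uu_{tt}+u_t^2)$ satisfies
\[
\|Q(r,r)\|_V\lesssim\|u\|_{L^\infty(L^\infty\cap W^{1,3})}\|u_{tt}\|_V+\|u_t\|_{L^\infty(V)}\|u_t\|_{L^2(L^\infty)}\lesssim\|r\|\,|r| .
\]
Moreover $\|Q(r,r)\|_{\Gamma_a}\lesssim\|r\|^2$ by \eqref{basic} and \eqref{sup}. So the lemma applies, and only $M'$ depends on $\tau$. Thus $|r|<\infty$, and Theorem~\ref{thm:lin}(ii) completes the proof.\qed

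\subsubsection*{The JMGT-Kuznetsov case}
Here $\Gamma_a=\emptyset$. Define
\begin{align*}
|u|_0&=\|u\|_{L^\infty(H^3)}+\|u_t\|_{L^\infty(H^2)}+\|u_{tt}\|_V+\sqrt\tau\|u_{tt}\|_{L^\infty(V)},\\
|u|_1&=\|u\|_{H^1(H^3)}+\|u_{tt}\|_{L^2(H^2)}+\|u_{tt}\|_{L^\infty(V)}+\|u_{ttt}\|+\sqrt\tau\|u_{ttt}\|_V .
\end{align*}
Then $|u|_0\lesssim|u|_1$ and $\bar\E_{hi}(u)\lesssim|u|_1^2$. For $u=Gr$ with $r=r^\nabla+r^t$ we claim that
\begin{align}
|u|_0&\lesssim\|r^t\|_V+\|r^\nabla\|_{L^2(H^1)}+\|r^\nabla_t\|,\label{k0}\\
|u|_1&\lesssim\|Au_{tt}\|+\|r_t\|+\|r\|_{L^2(H^1)},\label{k1}\\
\|Au_{tt}\|&\lesssim\|r_t\|+\sqrt\tau\|\partial_tr^t\|_V+\tau\|r^\nabla_{tt}\|.\label{k2}
\end{align}
For \eqref{k0}, multiply \eqref{lin} by $Au_{tt}$ and integrate over $\Omega$:
\begin{multline*}
\frac d{dt}\Bigl(\frac\tau2a(u_{tt},u_{tt})+\int_\Omega\Bigl(\frac b2Au_t+c^2Au+r^\nabla\Bigr)Au_t\,dx\Bigr)\\
=\int_\Omega(c^2Au_t+r^\nabla_t)Au_t\,dx-a(u_{tt}+r^t,u_{tt}).
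\end{multline*}
Estimate \eqref{medium} with $\theta=1$ controls $\|u_{tt}\|_V$ and $\|Au_t\|$, hence also $c^2Au+r^\nabla$ in $L^\infty(L^2)$. The identity then bounds $\sqrt\tau u_{tt}$ in $L^\infty(V)$ and $Au_t$ in $L^\infty(L^2)$. By \eqref{defK},
\[
Au=-\tfrac\tau bu_{tt}+K\bigl((\tau c^2/b-1)u_{tt}-r\bigr),
\]
which is bounded in $L^\infty(H^1)$ by \eqref{mapK}. Now \eqref{ell3} gives \eqref{k0}.

For \eqref{k1}, apply \eqref{basic}, \eqref{sup} and \eqref{m1} to $u_t=Gr_t$. This bounds the last three terms of $|u|_1$. The first two follow from \eqref{ell3}, \eqref{ve} and \eqref{mapK}. Finally, \eqref{k2} is \eqref{medium} for $u_t$ with $\theta=\tau$.

Let $X=\{u\in H^2(V):|u|_0<\infty\}$, normed by $|\cdot|_0$, and put
\[
Q(u,v)=G(r^\nabla+r^t),\qquad r^\nabla=(\nabla u\cdot\nabla v)_t,\quad r^t=\tilde\eta\,(u_tv_t)_t .
\]
Then \eqref{JK} reads $u=Gf+Q(u,u)$. We use the product rules $H^2\cdot H^k\subset H^k$ for $k=0,1$, $H^1\cdot H^1\subset L^2$ and $\tilde\eta H^1\subset H^1$. They bound the right hand side of \eqref{k0} by $C|u|_0|v|_0$, so $Q$ is bounded on $X$. For $v=u$ they also give
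\begin{align*}
\|\partial_tr^t\|&\lesssim\|u_t\|_{L^\infty(H^2)}\|u_{ttt}\|+\|u_{tt}\|_V\|u_{tt}\|_{L^\infty(V)},\\
\sqrt\tau\|\partial_tr^t\|_V&\lesssim\|u_t\|_{L^\infty(H^2)}\sqrt\tau\|u_{ttt}\|_V+\sqrt\tau\|u_{tt}\|_{L^\infty(V)}\|u_{tt}\|_{L^2(H^2)},\\
\tau\|r^\nabla_{tt}\|&\lesssim\|u\|_{L^\infty(H^3)}\,\tau\|u_{ttt}\|_V+\|u_t\|_{L^\infty(H^2)}\|u_{tt}\|_{L^2(H^2)} .
\end{align*}
By \eqref{k1} and \eqref{k2}, it follows that $|Q(u,u)|_1\lesssim|u|_0|u|_1$.

Since $|Gf|_0\lesssim\|f\|_V$, Lemma~\ref{lem:fix} yields a solution with $|u|_0\lesssim\eps_{JK}$ and $|u|_1\le2|Gf|_1$. Hence $|u-Gf|_1\lesssim\eps_{JK}|Gf|_1$. The solution is unique among those with small $|u|_0$, in particular among those that are small in $U_{hi}$. Choosing $\eps_{JK}\le\taubar$, we get
\[
\bar\E_{hi}(u)\lesssim\bar\E_{hi}(Gf)+\taubar^2|Gf|_1^2 .
\]
Both terms are bounded by the right hand side of \eqref{est_K}. This follows from Theorem~\ref{thm:lin}(ii) with $r^t=f$, Theorem~\ref{thm:lin}(iii), estimate \eqref{k1}, and $\|f\|_V\le\|\Delta f\|_*$.\qed

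\begin{thebibliography}{99}

\bibitem{BucciPandolfi} F.~Bucci, L.~Pandolfi, On the regularity of solutions to the Moore-Gibson-Thompson equation: a perspective via wave equations with memory, arXiv:1712.09930.

\bibitem{CelikKyed} A.~Celik, M.~Kyed, Nonlinear wave equation with damping: periodic forcing and non-resonant solutions to the Kuznetsov equation, arXiv:1611.08883.

\bibitem{DellOroPata} F.~Dell'Oro, V.~Pata, On the Moore-Gibson-Thompson equation and its relation to linear viscoelasticity, Appl. Math. Optim. 76 (2017) 641--655.

\bibitem{GesztesyMitrea} F.~Gesztesy, M.~Mitrea, Generalized Robin boundary conditions, Robin-to-Dirichlet maps, and Krein-type resolvent formulas for Schr\"odinger operators on bounded Lipschitz domains, arXiv:0803.3179.

\bibitem{Grisvard} P.~Grisvard, Elliptic Problems in Nonsmooth Domains, Pitman, Boston, 1985.

\bibitem{JerisonKenig} D.~Jerison, C.~Kenig, The Neumann problem on Lipschitz domains, Bull. Amer. Math. Soc. 4 (1981) 203--207.

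\bibitem{K21} B.~Kaltenbacher, Periodic solutions and multiharmonic expansions for the Westervelt equation, Evol. Equ. Control Theory 10 (2021) 229--247.

\bibitem{K} B.~Kaltenbacher, Well-posedness of the time-periodic Jordan-Moore-Gibson-Thompson equation, arXiv:2409.05355.

\bibitem{survey} B.~Kaltenbacher, On the Jordan-Moore-Gibson-Thompson equation of nonlinear acoustics, arXiv:2604.06340.

\bibitem{KLM} B.~Kaltenbacher, I.~Lasiecka, R.~Marchand, Wellposedness and exponential decay rates for the Moore-Gibson-Thompson equation arising in high intensity ultrasound, Control Cybernet. 40 (2011) 971--988.

\bibitem{MMT} R.~Marchand, T.~McDevitt, R.~Triggiani, An abstract semigroup approach to the third-order Moore-Gibson-Thompson partial differential equation arising in high-intensity ultrasound: structural decomposition, spectral analysis, exponential stability, Math. Methods Appl. Sci. 35 (2012) 1896--1929.

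\bibitem{PobletePozo} V.~Poblete, J.~C.~Pozo, Periodic solutions of an abstract third-order differential equation, Studia Math. 215 (2013) 195--219.

\bibitem{RK} B.~Rainer, B.~Kaltenbacher, Existence, uniqueness, and numerical solutions of the nonlinear periodic Westervelt equation, arXiv:2407.17043.

\bibitem{Stampacchia} G.~Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, Ann. Inst. Fourier 15 (1965) 189--257.

\end{thebibliography}

\end{document}
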